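\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{iprop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cS{{\mathcal S}}
\newcommand\cH{{\mathcal H}}
\newcommand\fm{{\mathfrak m}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\la{\lambda}
\newcommand\ep{\varepsilon}
\newcommand\ssm{\smallsetminus}
\newcommand\ov{\overline}
\newcommand\wt{\widetilde}
\newcommand\lla{\langle\!\langle}
\newcommand\rra{\rangle\!\rangle}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}

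\begin{document}

\title[Sphere bundles and orthogonal Grassmannians]
{Sphere bundles and the quantum cohomology of even and odd orthogonal
Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Buch, Kresch, and Tamvakis found that the anti-invariant cohomology of
an even orthogonal Grassmannian $X$ reproduces the Schubert calculus of
an odd orthogonal Grassmannian $Z$, and asked for a geometric
explanation. We give one, using an open subset of $X$ that retracts
onto a sphere bundle over $Z$. We then prove that all equivariant genus
zero Gromov--Witten invariants of $X$ with two anti-invariant and any
number of invariant insertions are obtained from the invariants of $Z$
by a change of variables. The same results relate the adjoint varieties
of types $\mathrm{A}_{2n-1}$ and $\mathrm{E}_6$ to the coadjoint
varieties of types $\mathrm{C}_n$ and $\mathrm{F}_4$.
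\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
\label{intro}

Let $V=\C^{2n+2}$ carry a nondegenerate symmetric form, let $2\leq
m\leq n$, and set $k=n+1-m$. A reflection of $V$ acts on the orthogonal
Grassmannian $\OG(m,2n+2)$ by an involution $\iota$. The Schubert
classes that are moved by $\iota$ come in pairs $\tau_{\la+k}$,
$\tau'_{\la+k}$, one for each Schubert class $\sigma_\la$ on
$\OG(m-1,2n+1)$. Here $\la$ is a $k$-strict partition, and $\la+k$ is
the result of inserting a part $k$ into it. Buch, Kresch, and Tamvakis
\cite[Props.\ 2 and 4.1]{BKT2} showed that the map
\begin{equation}
\label{bkt}
\sigma_\la\mapsto \tau_{\la+k}-\tau'_{\la+k}
\end{equation}
commutes with multiplication by the Chern classes of the quotient
bundles. This remains true in small quantum cohomology once $q$ is
replaced by $-q$. Their proof compares two Pieri rules from
\cite{BKT1}, and it depends on a particular rule for deciding which
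class of each pair receives the prime. They asked for a direct
geometric argument.

In this paper we supply such an argument, and we show that (\ref{bkt})
extends to a relation between the {\em big} equivariant quantum
cohomology rings of the two Grassmannians (Theorem \ref{bigthm}). The
method applies to each pair $(X,Z)$ in the following table, where
$n\geq 2$ and the nodes are numbered as in Bourbaki.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
 & G & K & X & Z & k & r \\ \hline
(\mathrm{D}) & \SO_{2n+2} & \SO_{2n+1} & \OG(m,2n+2) & \OG(m-1,2n+1)
 & n+1-m & n+k \\
(\mathrm{A}) & \SL_{2n} & \Sp_{2n} & \Fl(1,2n-1;2n) & \IG(2,2n)
 & 1 & 2n-1 \\
(\mathrm{E}) & \mathrm{E}_6 & \mathrm{F}_4 & \mathrm{E}_6/P_2 &
 \mathrm{F}_4/P_4 & 3 & 11
\end{array}
\]
In each case $\iota$ denotes the diagram involution of $G$, and $K$ is
the identity component of its fixed subgroup. We write $X=G/P$ and
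$Z=K/Q$. Let $T$ be the standard maximal torus of $G$, and let
$S\subset T$ be that of $K$. All of our results rest on the following
fact.

\begin{iprop}
\label{bundle}
Let $U=X\ssm X^\iota$ and $A=\{v\in\C^{2k+1}\mid v\cdot v=1\}$. There
is a $K$-equivariant isomorphism $U\cong K\times^Q A$, where $Q$ acts
on $A$ through a surjection $Q\to\SO_{2k+1}$. Under this isomorphism
$\iota$ acts by $v\mapsto -v$.
\end{iprop}

Thus the projection $\pi:U\to Z$ is, up to homotopy, a bundle of
$2k$-spheres on which $\iota$ is the antipodal map. Choose an
orientation, and let $\eta$ be the equivariant Euler class of the
tangent bundle along these spheres. We use cohomology with rational
coefficients and set $R=\HH^*_S(\mathrm{pt})$. The superscripts $\pm$
denote the eigenspaces of $\iota$.

Let $z_\nu$ be an $S$-fixed point of $Z$, with equivariant Schubert
class $\sigma_\nu$. There are two fixed points of $U$ above $z_\nu$. At
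one of them $\eta$ restricts to a product of $k$ positive roots, and at
the other to minus this product. We denote the corresponding Schubert
classes of $X$ by $\tau^+_\nu$ and $\tau^-_\nu$.

\begin{thm}[Classical relation]
\label{classthm}
The equations $a|_U=\pi^*\rho(a)$ and $\phi(b)|_U=\eta\cdot\pi^*b$
define a surjective $R$-algebra homomorphism $\rho$ and an $R$-linear
isomorphism $\phi$,
\[
\rho:\HH^*_S(X)^+\to\HH^*_S(Z), \qquad \phi:\HH^*_S(Z)\to\HH^*_S(X)^-.
\]
They satisfy
\[
a\cdot\phi(b)=\phi(\rho(a)\cdot b) \qquad\text{and}\qquad
\phi(\sigma_\nu)=\tau^+_\nu-\tau^-_\nu .
\]
In case {\em (D)}, the map $\rho$ preserves the Chern classes of the
quotient bundles, and for one of the two orientations $\phi$ is given
by {\em (\ref{bkt})}.
\end{thm}

In particular, the type convention of \cite{BKT1} records the sign of
an Euler class.

We have $c_1(X)=rh$ and $c_1(Z)=r\ov{h}$, where $h$ and $\ov{h}$ are
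the sums of the Schubert divisors. We measure degrees of curves against
$h$ and $\ov{h}$. When $X$ has Picard rank two, this amounts to setting
its two quantum parameters equal. Let $\QH_S(Z)'$ denote the small
equivariant quantum cohomology ring of $Z$ with $q$ replaced by $-q$.

\begin{thm}[Small quantum relation]
\label{smallthm}
There is a unique homomorphism of $R[q]$-algebras
$\rho_q:\QH_S(X)^+\to\QH_S(Z)'$ such that
\[
a*\phi(b)=\phi(\rho_q(a)*b)
\]
for all $a$ and $b$. It is surjective, and it reduces to $\rho$ modulo
$q$.
\end{thm}

For example, take $X=\OG(2,6)=\Fl(1,3;4)$, so that $Z$ is a
three-dimensional quadric. The ring $\QH(X)$ is generated by two
divisors $x$ and $y$, which are exchanged by $\iota$, and we have
$(x-y)(x^2+y^2)=0$ and $x^4=q(x+y)$. On the anti-invariant part,
multiplication by $h=x+y$ therefore satisfies
$h^4=4x^2y^2=-4x^4=-4qh$. This is the relation $\ov{h}^4=4q\ov{h}$ of
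the quadric, with the sign of $q$ reversed.

Our main theorem concerns invariants with arbitrarily many marked
points. Choose an $R$-basis $\{a_i\}$ of $\HH^*_S(X)^+$, let $t=\sum
t_ia_i$ with formal variables $t_i$, and set
\[
\lla \xi\psi^e,\xi'\psi^f\rra^X_t=\sum_{d,s\geq 0}\frac{q^d}{s!}\,
\langle \xi\psi^e,\xi'\psi^f,t,\ldots,t\rangle^X_{0,s+2,d}\,.
\]
The brackets on the right are equivariant genus zero Gromov--Witten
invariants, $\psi$ is the cotangent line class, and the unstable term
$d=s=0$ is omitted. Define $\lla\ ,\ \rra^Z_u$ for $u\in\HH^*_S(Z)$ in
the same way, but with $(-q)^d$ in place of $q^d$. We write $\star_t$
and $\star_u$ for the corresponding big quantum products, and $(\ ,\ )$
for the equivariant Poincar\'e pairings. Put $\kappa=2(-1)^k$.

\begin{thm}[Big quantum relation]
\label{bigthm}
Define $u(t)\in\HH^*_S(Z)[[q,t]]$ by requiring that
$\kappa\,(u(t),b)=\lla\phi(1),\phi(b)\rra^X_t$ for all $b$. Then
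$u(0)=0$, and for all $b,b'\in\HH^*_S(Z)$ and $e,f\geq 0$ we have
\[
\lla\phi(b)\psi^e,\phi(b')\psi^f\rra^X_t =
\kappa\,\lla b\,\psi^e,b'\psi^f\rra^Z_{u(t)}\,.
\]
Moreover, for every invariant class $a$ we have
\[
a\star_t\phi(b)=\phi\big(\partial_a u\star_{u(t)}b\big),
\]
and $a\mapsto\partial_a u$ is a surjective homomorphism from the
invariant part of the big quantum cohomology ring of $X$ at $t$ to the
big quantum cohomology ring of $Z$ at $u(t)$.
\end{thm}

The map $\phi$ in Theorem \ref{bigthm} is the same as in Theorem
\ref{classthm}, so the correspondence between the Schubert bases needs
no correction at any order in $q$ or $t$. All three theorems hold over
$R$ itself, and hence specialize to non-equivariant cohomology.

We next compare these results with earlier work. In case (D), the
non-equivariant forms of the module statements in Theorems
\ref{classthm} and \ref{smallthm} are due to \cite{BKT2}, and
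equivariant Giambelli formulas on $X$ are given in \cite{T}. The
quantum cohomology of the varieties in cases (A) and (E) was studied in
\cite{CP,PS}, and we use the indexing of their Schubert classes by
roots from \cite{CP}. Two-orbit varieties of the kind in Proposition
\ref{bundle} are familiar from the work of Akhiezer \cite{A}. Sphere
bundles are used to compare Floer theories in \cite{Pe}, and Hu
\cite{H} studies the big quantum cohomology of complete intersections
by expanding it around the monodromy invariant part. The proof of
Theorem \ref{bigthm} adapts the method of reconstruction from divisor
classes in \cite{KM,I}. To our knowledge, Theorem \ref{bigthm} is new
in every case, as is the relation between $X$ and $Z$ in cases (A) and
(E).

Our results stop short of the central problem of the subject, which is
to find a positive rule for the structure constants of these spaces.
For flag varieties of type A, nonnegative formulas were recently given
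by Spink and Tewari \cite{ST} and by Lam \cite{L}, and Hodges and Yin
\cite{HY} proved that the structure constants lie in $\#\mathrm{P}$. We
obtain no analogue of their theorem in other types. The identities
above control differences of Schubert classes on $X$, and they do not
give a positive formula for the individual invariants.

Proposition \ref{bundle} is proved in section \ref{geom}. Sections
\ref{class}, \ref{small}, and \ref{big} contain the proofs of Theorems
\ref{classthm}, \ref{smallthm}, and \ref{bigthm}, respectively.

\section{The quadric bundle}
\label{geom}

\subsection{}
\label{notation}
We regard $X$ and $Z$ as orbits of highest weight lines, with highest
weights $\varpi$ and $\varpi_Z$. In case (D) these are
$\ep_1+\cdots+\ep_m$ and $\ep_1+\cdots+\ep_{m-1}$, and $\iota$ changes
the sign of $\ep_{n+1}$. In cases (A) and (E), $\varpi$ is the highest
root $\theta$ of $G$, and $\varpi_Z$ is the highest short root of $K$.

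The sum $\gamma$ of the positive coroots of $G$ is a cocharacter of $S$
which is regular and dominant for both $G$ and $K$. The $S$-fixed
points of $X$ are therefore the $T$-fixed points $x_\mu$, indexed by
the Weyl group orbit $\Lambda$ of $\varpi$. The tangent weights at
$x_\mu$ are the roots $\al$ with $(\mu,\al)<0$, and we let $\ell(\mu)$
be the number of these that are positive. The Schubert variety $X^\mu$
is the closure of the set of points $x$ such that $\gamma(s)x\to x_\mu$
as $s\to\infty$. It has codimension $\ell(\mu)$, and its class
$\tau_\mu$ restricts at $x_\mu$ to the product of the positive tangent
weights. We use the analogous notation $z_\nu$, $\ell(\nu)$, $Z^\nu$,
$\sigma_\nu$ on $Z$.

Let $\Lambda^\circ=\{\mu\in\Lambda\mid\iota\mu\neq\mu\}$, and write
$\ov{\mu}$ for the restriction of a weight $\mu$ to $S$. We now prove
Proposition \ref{bundle}, one case at a time.

\subsection{Case (D)}
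Write $V=H\oplus\C v_0$, where $H=v_0^\perp$ is fixed by $\iota$ and
$(v_0,v_0)=-1$. Then $K=\SO(H)$ and $Z=\OG(m-1,H)$. An isotropic
subspace $\Sigma$ cannot contain $v_0$, so it is $\iota$-stable exactly
when $\Sigma\subset H$. For $\Sigma\in U$, set
$\pi(\Sigma)=\Sigma\cap H$.

The points of $\pi^{-1}(\Sigma')$ are the subspaces
$\Sigma'+\C(v_0+v)$, where $v$ is a vector with $(v,v)=1$ in the space
$(H\cap\Sigma'^\perp)/\Sigma'$ of dimension $2k+1$. The stabilizer of
$\Sigma'$ in $K$ acts on this space through its special orthogonal
group, and $\iota$ replaces $v$ by $-v$.

\subsection{Case (A)}
Using the symplectic form, we identify $X$ with the variety of pairs
$(L,L')$ of mutually orthogonal lines in $\C^{2n}$. The involution
exchanges $L$ and $L'$, and on $U$ we set $\pi(L,L')=L+L'$.

An ordered pair of distinct lines in a plane $E$ is the same as an
endomorphism $v$ of $E$ with eigenvalues $1$ and $-1$. These
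endomorphisms form the quadric $-\det v=1$ in $\mathfrak{sl}(E)$. The
stabilizer of $E$ acts on it through $\mathrm{PGL}(E)=\SO_3$, and
$\iota$ again replaces $v$ by $-v$.

\subsection{Case (E)}
Normalize the roots of $\mathrm{E}_6$ to have square length $2$, and
write each root as $\al=\ov{\al}+\al^-$, with $\iota\al^-=-\al^-$. The
$\iota$-fixed roots are the long roots $\pm\ep_i\pm\ep_j$ of
$\mathrm{F}_4$. The remaining roots have $|\al^-|=1$, and they map
two-to-one onto the short roots $\pm\ep_i$ and
$\frac12(\pm\ep_1\pm\ep_2\pm\ep_3\pm\ep_4)$. We have $\varpi_Z=\ep_1$,
so the roots of $Q$ are those $\be$ with $(\be,\ep_1)\geq 0$. The
adjoint quotient of the Levi factor of $Q$ is $\SO_7$.

Choose $\mu$ with $\ov{\mu}=\ep_1$, and let $K_\mu\subset K$ be the
stabilizer of $x_\mu$. The root subgroup of $K$ for $\ov{\al}$ lies in
$K_\mu$ if and only if $(\al,\mu)$ and $(\iota\al,\mu)$ are both
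nonnegative. These two integers are
\[
(\ov{\al},\ep_1)\pm(\al^-,\mu^-).
\]
They coincide when $\ov{\al}$ is long. Suppose that $\ov{\al}$ is
short. If $(\ov{\al},\ep_1)>0$, then both integers exceed $-1$, and if
$(\ov{\al},\ep_1)<0$, then one of them is negative. The remaining short
roots are $\ov{\al}=\pm\ep_i$ with $i\geq 2$, for which the two
integers have sum zero. If both vanished, the root vectors for $\al$
and $\iota\al$ would commute with those for $\mu$ and $\iota\mu$. This
is impossible, since $\ep_1\pm\ep_i$ is a root of $\mathrm{F}_4$. Hence
$\al^-=\pm\mu^-$, and one of the integers is $-1$.

It follows that the identity component of $K_\mu$ is the inverse image
of $\SO_6$ under $Q\to\SO_7$. Its unipotent radical is that of $Q$, so
$K_\mu\subset Q$, and the image of $K_\mu$ in $\SO_7$ normalizes
$\SO_6$. The other component of the normalizer of $\SO_6$ is
represented by the reflection in $\ep_2$. In the Weyl group of $G$ this
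is the product of the reflections in $\ep_2\pm\mu^-$, which sends $\mu$
to $\iota\mu$. We conclude that $K_\mu$ is connected, that the orbit
$U_0=Kx_\mu$ is isomorphic to $K\times^QA$, and that $\iota$ acts on it
by $v\mapsto -v$. This orbit is open, because its dimension is
$15+6=\dim X$.

It remains to show that $X\ssm U_0$ is fixed by $\iota$. Let $K_c$ be a
maximal compact subgroup of $K$ such that $K_c\cap Q$ maps onto
$\SO_7(\R)$. The $K_c$-orbits in $U_0$ are parametrized by
$|\mathrm{Im}\,v|\in[0,\infty)$. Thus $K_c$ has orbits of real
codimension one in $X$, and by \cite{Mo} the quotient $X/K_c$ is a
circle or a compact interval. This quotient contains $[0,\infty)$ as a
dense open subset, so $X\ssm U_0$ is a single $K_c$-orbit. It contains
the $\iota$-fixed point $x_\theta$, and $\iota$ commutes with $K_c$.
This completes the proof of Proposition \ref{bundle}.

In each case, the two fixed points above $z_{\varpi_Z}$ have weights
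that restrict to $\varpi_Z$. By equivariance we obtain
$\pi(x_\mu)=z_{\ov{\mu}}$ for every $\mu\in\Lambda^\circ$.

\section{The classical relation}
\label{class}

\subsection{}
The quadric $A$ deformation retracts onto its real sphere, compatibly
with $\SO_{2k+1}(\R)$ and with $v\mapsto -v$. The Euler class $\eta$
comes from $\HH^{2k}_K(U)$ and has integral $2$ over each sphere. Since
the antipodal map of an even-dimensional sphere reverses orientation,
we have $\iota^*\eta=-\eta$. The Leray--Hirsch theorem gives
\begin{equation}
\label{LH}
\HH^*_S(U)^+=\pi^*\HH^*_S(Z) \qquad\text{and}\qquad
\HH^*_S(U)^-=\eta\cdot\pi^*\HH^*_S(Z),
\end{equation}
and both summands are free of rank one over $\HH^*_S(Z)$. The same is
true over any $S$-stable open subset of $Z$.

The variety $X^\iota$ is smooth and projective, with finitely many
$S$-fixed points, so its cohomology lies in even degrees. By the Thom
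isomorphism, $\HH^*_S(X,U)$ also lies in even degrees, and $\iota$ acts
trivially on it. Hence the restriction $\HH^*_S(X)\to\HH^*_S(U)$ is
surjective, and it is bijective on anti-invariant parts. Together with
(\ref{LH}), this shows that $\rho$ is a well defined surjection and
that $\phi$ is a well defined isomorphism. The classes $a\cdot\phi(b)$
and $\phi(\rho(a)\cdot b)$ are anti-invariant and have the same
restriction to $U$, so they are equal.

\subsection{}
Let $\mu\in\Lambda^\circ$. The $S$-weights of the tangent space to the
fiber of $\pi$ at $x_\mu$ are $\pm\be_1,\ldots,\pm\be_k$, for certain
positive roots $\be_j$ of $K$ which we call the {\em fiber roots} at
$\mu$. Counting positive tangent weights gives
\begin{equation}
\label{length}
\ell(\mu)=\ell(\ov{\mu})+k.
\end{equation}
Define $\sgn(\mu)=\pm1$ by the equation
$\eta|_{x_\mu}=\sgn(\mu)\,\be_1\cdots\be_k$, so that
$\sgn(\iota\mu)=-\sgn(\mu)$. For any $\mu\in\Lambda$, put
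$\wt{\tau}_\mu=\tau_\mu-\tau_{\iota\mu}$.

\begin{prop}
\label{basis}
For $\mu\in\Lambda^\circ$ we have
$\wt{\tau}_\mu=\sgn(\mu)\,\phi(\sigma_{\ov{\mu}})$. Furthermore,
$(\phi(b),\phi(b'))=\kappa\,(b,b')$ for all $b,b'\in\HH^*_S(Z)$.
\end{prop}
\begin{proof}
Write $\wt{\tau}_\mu=\phi(b)$. A point that flows to $x_\mu$ or
$x_{\iota\mu}$ under $\gamma$ lies in $U$, because $X^\iota$ is closed
and $S$-stable, and its image in $Z$ flows to $z_{\ov{\mu}}$. Therefore
$(X^\mu\cup X^{\iota\mu})\cap U$ is contained in
$\pi^{-1}(Z^{\ov{\mu}})$. By (\ref{LH}), the class $b$ vanishes on the
complement of $Z^{\ov{\mu}}$. Its complex degree equals the codimension
of this irreducible variety, by (\ref{length}). Hence $b$ is a rational
multiple of $\sigma_{\ov{\mu}}$.

To find the multiple, we restrict to $x_\mu$. This point does not lie
in $X^{\iota\mu}$, since $\mu$ and $\iota\mu$ are distinct and have the
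same length. Thus
\[
\wt{\tau}_\mu|_{x_\mu}=\tau_\mu|_{x_\mu}
=\be_1\cdots\be_k\cdot\sigma_{\ov{\mu}}|_{z_{\ov{\mu}}}
=\sgn(\mu)\,\phi(\sigma_{\ov{\mu}})|_{x_\mu}\neq 0,
\]
which proves the first assertion.

For the second, compute both pairings by localization. Anti-invariant
classes vanish at the fixed points in $X^\iota$. At a fixed point of
$U$, the product of the weights along the fiber is $(-1)^k\eta^2$. So
each of the two fixed points above $z_\nu$ contributes $(-1)^k$ times
the contribution of $z_\nu$ to $(b,b')$.
\end{proof}

\subsection{}
\label{types}
We finish the proof of Theorem \ref{classthm} by examining case (D).
For $\Sigma\in U$ we have $V/\Sigma\cong H/(\Sigma\cap H)$. The
quotient bundle of $X$ therefore restricts on $U$ to the pullback of
the quotient bundle of $Z$, and so $\rho(c_p(\cQ))=c_p(\cQ)$.

Choose a basis of $V$ with $(e_i,e_j)=\delta_{i+j,2n+3}$, such that
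$\iota$ exchanges $e_{n+1}$ and $e_{n+2}$. An element of $\Lambda$ is a
vector $\mu\in\{0,\pm1\}^{n+1}$ with $m$ nonzero entries, and it lies
in $\Lambda^\circ$ when $\mu_{n+1}\neq 0$. The subspace $\Sigma=x_\mu$
is spanned by the $e_i$ with $\mu_i=1$ and the $e_{2n+3-i}$ with
$\mu_i=-1$.

At any point $\Sigma\in U$, the tangent space $v^\perp$ to the fiber of
$\pi$ maps isometrically onto $\Sigma^\perp/\Sigma$. An orientation of
this space is a choice of one of its two families of maximal isotropic
subspaces, that is, of one of the two families in $V$. Since $U$ is
connected, the orientation of the sphere bundle corresponds to a single
family in $V$. At a fixed point, $\eta$ is the product of the weights
on $L/\Sigma$, for any $T$-stable member $L\supset\Sigma$ of this
family.

Now the positive weight vectors of $\Sigma^\perp/\Sigma$ are the $e_i$
with $\mu_i=0$. Together with $\Sigma$, they span a maximal isotropic
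subspace whose family is determined by the parity of the number of
negative entries of $\mu$. It follows that
\begin{equation}
\label{sign}
\sgn(\mu)=\pm(-1)^{\#\{i\,\mid\,\mu_i=-1\}},
\end{equation}
where the first sign does not depend on $\mu$. In
\cite[Appendix]{BKT2}, the type of an index set is determined by the
parity of $\#\{i\mid\mu_i\neq1\}=k+\#\{i\mid\mu_i=-1\}$. Passing from
a flag to its opposite changes this parity by a constant. We may
therefore choose the orientation so that the classes $\tau^+_\nu$ are
exactly those of type $1$.

Finally, we compare the partitions. Let $\la$ index a Schubert class of
$Z$, and suppose that it has $l$ parts greater than $k$. Formula (1) of
\cite{BKT2}, applied on $X$ to $\la+k$ and on $Z$ to $\la$, gives
\[
\ov{p}_j(\la+k)=\begin{cases}
\ov{p}_j(\la) & \text{if $j\leq l$},\\
n+2 & \text{if $j=l+1$},\\
\ov{p}_{j-1}(\la)+1 & \text{if $j>l+1$}.
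\end{cases}
\]
So removing the part $k$ deletes the middle index, which is the
operation $\mu\mapsto\ov{\mu}$. This identifies $\phi$ with the map
(\ref{bkt}).

\section{Small quantum cohomology}
\label{small}

\subsection{}
We lift $h$ and $\ov{h}$ to the equivariant classes with
$h|_{x_\mu}=-\ov{\mu}$ and $\ov{h}|_{z_\nu}=-\nu$. Then
$\rho(h)=\ov{h}$. The equivariant quantum Chevalley formula
\cite{FW,Mi} states that
\begin{equation}
\label{chev}
h*\tau_\mu=h\cdot\tau_\mu+\sum_\al d\,q^d\,\tau_{s_\al\mu},
\end{equation}
summed over the positive roots $\al$ such that
\begin{equation}
\label{chevcond}
d:=-\langle\mu,\al^\vee\rangle>0 \qquad\text{and}\qquad
\ell(\mu)-\ell(s_\al\mu)=rd-1.
\end{equation}
The same formula holds in $\QH_S(Z)'$, with the roots of $K$ and with
$(-q)^d$ in place of $q^d$.

\begin{lemma}
\label{divisor}
For every $b\in\QH_S(Z)'$ we have $h*\phi(b)=\phi(\ov{h}*b)$.
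\end{lemma}
\begin{proof}
The classical terms agree by Theorem \ref{classthm}. Let
$\mu\in\Lambda^\circ$. By (\ref{chev}), the quantum part of
$h*\wt{\tau}_\mu$ is $\sum d\,q^d\,\wt{\tau}_{s_\al\mu}$, in which the
terms with $s_\al\mu\notin\Lambda^\circ$ vanish. In view of Proposition
\ref{basis}, it suffices to prove two things about the remaining terms.

\smallskip\noindent
(i) Restriction to $S$ matches them with the quantum terms of
$\ov{h}*\sigma_{\ov{\mu}}$, preserving $d$.

\smallskip\noindent
(ii) Each of them satisfies $\sgn(s_\al\mu)=(-1)^d\sgn(\mu)$.

\smallskip
Consider case (D) first. If $\al=\ep_i\pm\ep_j$ with $i<j\leq n$, then
$s_\al\mu\in\Lambda^\circ$, and $\al$ is also a root of $K$, with the
same value of $d$. If $\al=\ep_i\pm\ep_{n+1}$, then the conditions
$d>0$ and $s_\al\mu\in\Lambda^\circ$ hold exactly when $\mu_i=-1$ and
$\al=\ep_i-\mu_{n+1}\ep_{n+1}$. In that case $d=2$, and $s_\al$ changes
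the signs of $\mu_i$ and $\mu_{n+1}$. This corresponds to the short
root $\ep_i$ of $K$, for which $d=2$ as well. By (\ref{length}), the
length conditions in (\ref{chevcond}) on $X$ and on $Z$ are equivalent.
This proves (i).

For (ii) we use (\ref{sign}). If $d=2$, then $s_\al$ changes the signs
of two nonzero entries of $\mu$, and so preserves $\sgn$. If $d=1$ and
$\al=\ep_i+\ep_j$, then $s_\al$ lowers the number of negative entries
by one, and so reverses $\sgn$. Suppose finally that $d=1$ and
$\al=\ep_i-\ep_j$, with $i<j\leq n$. We have
\[
\ell(\mu)=\#\{p<p'\mid\mu_p<\mu_{p'}\}+\#\{p<p'\mid\mu_p+\mu_{p'}<0\}.
\]
The reflection $s_\al$ exchanges two entries that differ by one. This
changes the first count by at most $j-i$ and leaves the second
unchanged. Since $j-i\leq n-1<r-1$, such a root does not satisfy
(\ref{chevcond}).

In cases (A) and (E), the set $\Lambda$ consists of the roots of $G$,
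and the fixed points of $Z$ are indexed by the short roots of $K$. The
root $\theta$ is the highest root of both groups, and its height is $r$
in both. As in \cite{CP}, the length of a root $\mu$ is
$\hgt\varpi-\hgt\mu$ if $\mu>0$, and one less than this if $\mu<0$.
Indeed, a simple reflection that moves $\mu$ changes its height by one,
unless it exchanges a simple root with its negative. The same formula
holds on $Z$, with $\varpi_Z$ in place of $\varpi$.

On either variety, (\ref{chevcond}) thus becomes
$d(r-\hgt\al)=1-\delta$, where $\delta=1$ if $s_\al$ changes the sign
of the indexing root, and $\delta=0$ otherwise. If $\delta=0$, then
$d=1$, and we have two indexing roots of the same sign whose heights
differ by $r-1$. One of them must be $\pm\theta$, which is neither
short nor in $\Lambda^\circ$. Hence only $\al=\theta$ contributes. On
both varieties it does so exactly when
$\langle\mu,\theta^\vee\rangle=-1$, and then $d=1$. This proves (i).

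Since $\eta$ is $K$-equivariant, its restriction to $x_{s_\theta\mu}$
is $s_\theta(\eta|_{x_\mu})$. The reflection $s_\theta$ makes a
positive root negative exactly when that root is not orthogonal to
$\theta$. So (ii) will follow if we show that any long root $\theta'$
of $K$ with $(\ov{\mu},\theta')\neq0$ is non-orthogonal to exactly one
fiber root at $\mu$. This statement is invariant under the Weyl group
of $K$, so we may assume that $\ov{\mu}=\varpi_Z$. In case (A) we then
have $\ov{\mu}=\ep_1+\ep_2$, the fiber root is $\ep_1-\ep_2$, and
$\theta'$ is $\pm2\ep_1$ or $\pm2\ep_2$. In case (E) we have
$\ov{\mu}=\ep_1$, the fiber roots are $\ep_2,\ep_3,\ep_4$, and
$\theta'=\pm\ep_1\pm\ep_i$. The statement holds in both cases.
\end{proof}

\subsection{Proof of Theorem \ref{smallthm}}
\label{cyclic}
Let $N$ be the number of fixed points of $Z$. The restrictions of
$\ov{h}$ to these points are distinct, so the classes
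$1,\ov{h},\ldots,\ov{h}^{N-1}$ form a basis of $\HH^*_S(Z)$ over the
fraction field of $R$. Reducing modulo $q$, we see that the quantum
powers of $\ov{h}$ span $\QH_S(Z)'$ over the fraction field of $R[q]$.
Consequently, any $R[q]$-linear operator $M$ on $\QH_S(Z)'$ that
commutes with $\ov{h}\,*$ is quantum multiplication by $M(1)$.

The involution $\iota$ commutes with $S$ and preserves degrees of
curves, so it is an automorphism of $\QH_S(X)$. For $a\in\QH_S(X)^+$,
the operator $b\mapsto\phi^{-1}(a*\phi(b))$ is therefore defined, and
it commutes with $\ov{h}\,*$ by Lemma \ref{divisor}. Hence it is
multiplication by $\rho_q(a):=\phi^{-1}(a*\phi(1))$. Associativity
shows that $\rho_q$ is a ring homomorphism. It preserves degrees and
reduces to the surjection $\rho$ modulo $q$, so it is surjective.
Uniqueness follows by taking $b=1$. \qed

\section{Big quantum cohomology}
\label{big}

\subsection{}
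We recall some standard facts from \cite{G}. Define an operator
$\cS_X(t)$ on $\HH^*_S(X)[[z^{-1}]][[q,t]]$ by
\[
(\cS_X(t)\,\xi,\xi')=(\xi,\xi')+
\sum_{f\geq0}z^{-f-1}\lla\xi,\xi'\psi^f\rra^X_t\,.
\]
It has the form $\mathrm{Id}+O(z^{-1})$, and it is the identity modulo
$(q,t)$. The topological recursion relations and the divisor equation
give
\begin{equation}
\label{qde}
z\partial_a\cS_X=\cS_X\circ(a\,\star_t) \qquad\text{and}\qquad
(zq\partial_q+h\,\cdot)\,\cS_X=\cS_X\circ(h\,\star_t).
\end{equation}
If $\cS_X^*$ denotes the adjoint operator, then
\begin{equation}
\label{twopoint}
(\cS^*_X(t;z)\,\xi,\,\cS^*_X(t;w)\,\xi')-(\xi,\xi')=
(z+w)\sum_{e,f\geq0}
\frac{\lla\xi\psi^e,\xi'\psi^f\rra^X_t}{z^{e+1}w^{f+1}}\,.
\end{equation}
The operator $\cS_Z(u)$ is defined in the same way, using $-q$, and it
satisfies the same identities. By the string equation, we also have
\begin{equation}
\label{string}
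\cS_Z(u)\,1=1+z^{-1}u+O(z^{-2}).
\end{equation}

Since $t$ is invariant, both $\cS_X(t)$ and multiplication by an
invariant class commute with $\iota$. We may therefore define
\[
\cS(t)=\phi^{-1}\circ\cS_X(t)\circ\phi \qquad\text{and}\qquad
M_a(t)=\phi^{-1}\circ(a\,\star_t)\circ\phi .
\]
Set $D=zq\partial_q+\ov{h}\,\cdot$. By Theorem \ref{classthm}, the
equations (\ref{qde}) become
\begin{equation}
\label{qde2}
z\partial_a\cS=\cS\circ M_a \qquad\text{and}\qquad D\cS=\cS\circ M_h .
\end{equation}
By Proposition \ref{basis}, the definition of $u(t)$ says that
\begin{equation}
\label{mirror}
\cS(t)\,1=1+z^{-1}u(t)+O(z^{-2}).
\end{equation}

\begin{lemma}
\label{initial}
We have $\cS(0)=\cS_Z(0)$, and hence $u(0)=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{divisor}, both operators are solutions $Y=\sum Y_dq^d$ of
the equation $DY=Y\circ(\ov{h}\,*)$ with $Y_0=\mathrm{Id}$. This
equation expresses $zd\,Y_d+[\ov{h},Y_d]$ in terms of
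$Y_0,\ldots,Y_{d-1}$. For $d>0$ the operator $zd+\mathrm{ad}\,\ov{h}$
is invertible over $R((z^{-1}))$, so the solution is unique. The last
assertion follows from (\ref{string}) and (\ref{mirror}).
\end{proof}

\begin{prop}
\label{Sprop}
We have $\cS(t)=\cS_Z(u(t))$.
\end{prop}
\begin{proof}
Put $\cS'(t)=\cS_Z(u(t))$, which is defined because $u(0)=0$. Both
sides have coefficients in $R$, so we may prove their equality after
extending scalars to the fraction field $F$ of $R$. Let $\cH$ be the
free module $\HH^*_S(Z)\otimes_R F[z][[q,t]]$, and set
\[
I=\cS(t)\,1 \qquad\text{and}\qquad I'=\cS'(t)\,1.
\]

By (\ref{qde2}), the submodule $\cS\cH$ is stable under $D$ and under
each operator $z\partial_i$, where $\partial_i=\partial/\partial t_i$.
By the equations (\ref{qde}) for $Z$ and the chain rule, the same is
true of $\cS'\cH$. Modulo $(q,t)$, both $D^jI$ and $D^jI'$ equal
$\ov{h}^j$. It follows from \S\ref{cyclic} that the elements $D^jI$
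with $0\leq j<N$ form a basis of $\cS\cH$ over $F[z][[q,t]]$, and that
the $D^jI'$ form a basis of $\cS'\cH$. In particular, we can write
\begin{equation}
\label{pij}
z\partial_iI=\sum_j p_{ij}\,D^jI \qquad\text{and}\qquad
z\partial_iI'=\sum_j p'_{ij}\,D^jI',
\end{equation}
with $p_{ij},p'_{ij}\in F[z][[q,t]]$.

Let $\fm$ be the ideal generated by the $t_i$. We claim that $I\equiv
I'$ modulo $\fm^s$ for every $s\geq1$. The case $s=1$ is Lemma
\ref{initial}. Assume that the claim holds for $s$. The matrix with
columns $D^jI$ is invertible over $F((z^{-1}))[[q,t]]$, so (\ref{pij})
gives $p_{ij}\equiv p'_{ij}$ modulo $\fm^{s-1}$. Therefore
\[
z\partial_i(I-I')\equiv\sum_j(p_{ij}-p'_{ij})\,D^jI|_{t=0}
=\cS(0)\,w_i \pmod{\fm^s}
\]
for some $w_i\in\cH$. By (\ref{string}) and (\ref{mirror}), the left
side contains only negative powers of $z$. This remains true after we
apply $\cS(0)^{-1}=\mathrm{Id}+O(z^{-1})$. Since $w_i$ contains only
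nonnegative powers of $z$, we conclude that $w_i\equiv0$ modulo
$\fm^s$. Thus all first derivatives of $I-I'$ vanish modulo $\fm^s$,
which proves the claim for $s+1$.

We have shown that $I=I'$, and hence that $\cS\cH=\cS'\cH$. The
operator $(\cS')^{-1}\cS$ therefore involves no negative powers of $z$.
It also has the form $\mathrm{Id}+O(z^{-1})$, so it is the identity.
\end{proof}

\subsection{Proof of Theorem \ref{bigthm}}
The two eigenspaces of $\iota$ are orthogonal, and $\phi$ multiplies
the pairing by $\kappa$. Taking adjoints in Proposition \ref{Sprop}
thus gives $\cS_X^*(t)\circ\phi=\phi\circ\cS_Z^*(u(t))$. The identity
between the correlators now follows by comparing equation
(\ref{twopoint}) for $X$ with the same equation for $Z$.

Next, apply $z\partial_a$ to both sides of Proposition \ref{Sprop}. We
obtain
\[
\cS\circ M_a=\cS\circ(\partial_au\,\star_{u(t)}),
\]
and cancelling $\cS$ gives the formula for $a\star_t\phi(b)$. By
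associativity we have $M_{a\star_ta'}=M_aM_{a'}$, and $M_1$ is the
identity. Hence $a\mapsto M_a(1)=\partial_au$ is a ring homomorphism.
It reduces to $\rho$ modulo $(q,t)$, so it is surjective by Nakayama's
lemma. \qed

\end{document}
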